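\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rad}{rad}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Cyclotomic Coincidences Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pomerance and Rubinstein-Salzedo that two different cyclotomic polynomials never agree at a real number $x$ with $0<|x|\le\frac12$ or $|x|\ge2$, apart from $\Phi_2(2)=\Phi_6(2)$. The same method shows that the constant $\frac12$ is not optimal, and it identifies the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Phi_n$ for the $n$th cyclotomic polynomial. We are concerned with the real numbers at which two of these polynomials take the same value. Our goal is a short proof of the following theorem of Pomerance and Rubinstein-Salzedo \cite{PRS19}.

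\begin{thm}\label{thm:main}
Suppose that $\Phi_m(x)=\Phi_n(x)$, where $m\ne n$ and $x\ne0$ is real. Then either $\frac12<|x|<2$, or else $x=2$ and $\{m,n\}=\{2,6\}$.
\end{thm}

This theorem settled a conjecture of Glasby \cite{Gla19}, that the cyclotomic polynomials are totally ordered by their values at the integers greater than $1$.

The difficulty lies in the interval $(0,\frac12]$. Let $\rad(n)$ be the product of the primes dividing $n$, and put $q(n)=n/\rad(n)$. The proof in \cite{PRS19}, which is the only one we know of, estimates $\Phi_m/\Phi_n$ in five cases according to $q(m)$ and $q(n)$, with further subcases and three inequalities for rational functions checked by inspection. A separate induction supplies the bounds needed for $x\ge2$.

We instead look at one polynomial at a time. For fixed $t\in(0,\frac12]$, we place $\bigl|\log|\Phi_n(t)|\bigr|$ in an interval that depends only on $q(n)$, and these intervals are disjoint; see Proposition~\ref{prop:intervals}. This is the new step. It disposes of all pairs with $q(m)\ne q(n)$ at once, and it also gives the bounds needed for $x\ge2$. The only estimates it requires are one for a geometric series and the inequality $2t^2\le t$.

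The remaining ideas come from \cite{PRS19}: taking logarithms in the M\"obius product, letting one term dominate the later ones (Lemma~\ref{lem:first} is a finite form of their Lemma~4.1), using exponents that are missing from the product, cancelling common terms when $q(m)=q(n)$, and substituting $1/x$ or $-x$ for $x$. Our proof assumes only the classical facts in Section~\ref{sec:background}, and it ends in Section~\ref{sec:real}. In Section~\ref{sec:near} we use the method to answer a question from \cite{PRS19} about the constant $\frac12$.

\section{Background}\label{sec:background}

As usual, $\phi$ and $\mu$ are the functions of Euler and M\"obius. We recall two standard facts. The first is the formula $\Phi_n(x)=\prod_{e\mid n}(x^e-1)^{\mu(n/e)}$ with its trivial factors left out.

\begin{prop}\label{prop:product}
With $r=\rad(n)$ and $q=q(n)$,
\[
\Phi_n(x)=\prod_{d\mid r}(x^{dq}-1)^{\mu(r)\mu(d)}.
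\]
\end{prop}

The second records the effect of inverting or negating the primitive $n$th roots of unity. The absolute values allow us to include $n=1$ and $n=2$.

\begin{prop}\label{prop:symmetry}
Let $n\mapsto n^*$ be the permutation of the positive integers that exchanges each odd $n$ with $2n$ and fixes the multiples of $4$. For $x\ne0$,
\[
|\Phi_n(x)|=|x|^{\phi(n)}|\Phi_n(1/x)|\quad\text{and}\quad|\Phi_n(x)|=|\Phi_{n^*}(-x)|.
\]
\end{prop}

\section{Two inequalities}\label{sec:ineq}

Fix $t\in(0,\frac12]$, and let $\ell_j=-\log(1-t^j)$, so that $\ell_1>\ell_2>\cdots>0$. A signed sum of distinct $\ell_j$'s has the sign of its first term, as we now check.

\begin{lemma}\label{lem:first}
If $k<j_1<\dots<j_s$ are positive integers, then $\ell_k\pm\ell_{j_1}\pm\dots\pm\ell_{j_s}>0$ for every choice of signs.
\end{lemma}

\begin{proof}
We have $\sum_i t^{j_i}<t^{k+1}/(1-t)\le t^k$, so $\prod_i(1-t^{j_i})\ge1-\sum_i t^{j_i}>1-t^k$. Taking logarithms gives $\sum_i\ell_{j_i}<\ell_k$.
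\end{proof}

With $r=\rad(n)$ and $q=q(n)$, Proposition~\ref{prop:product} gives
\begin{equation}\label{eq:S}
\log|\Phi_n(t)|=-\mu(r)S(n),\quad\text{where}\quad S(n)=\sum_{d\mid r}\mu(d)\ell_{dq}.
\end{equation}
Define
\[
b_2=\ell_2-\ell_4,\qquad b_j=\ell_j\quad\text{for }j\ne2.
\]
Since $\ell_2-\ell_3-\ell_4>0$ by Lemma~\ref{lem:first}, we have $b_1>b_2>b_3>\cdots>0$.

The next result sharpens the bounds $0<S(n)\le\ell_{q(n)}$, which are due to Hering \cite[Theorem~3.6]{Her74} when $1/t$ is an integer and appear in \cite[Theorem~4.2]{PRS19} in general.

\begin{prop}\label{prop:intervals}
If $q(n)=q$, then $b_{q+1}<S(n)\le b_q$.
\end{prop}

\begin{proof}
We begin with the upper bound. If $q\ne2$, then $b_q$ is the term $d=1$ of $S(n)$. If $q=2$, then $r$ is even, and $b_q$ is the sum of the terms $d=1$ and $d=2$. Either way, the least remaining divisor $d$ of $r$, if there is one, is prime, so its term is negative. Thus $S(n)-b_q\le0$ by Lemma~\ref{lem:first}.

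We turn to the lower bound. If $q\ge2$, then $q<q+1<2q$, so Lemma~\ref{lem:first} gives $S(n)-\ell_{q+1}>0$, as required. If $q=1$, we compare $S(n)$ with
\begin{equation}\label{eq:six}
S(6)=\ell_1-\ell_2-\ell_3+\ell_6=-\log(1-t+t^2)\ge-\log(1-t^2)=\ell_2,
\end{equation}
where we have used $2t^2\le t$. In $S(n)-S(6)+\ell_4$, the terms coming from common divisors of $n$ and $6$ cancel, $\ell_1$ among them. As $4\nmid n$, what is left is a signed sum of distinct $\ell_j$'s. Its first term is $+\ell_2$, $+\ell_3$, or $+\ell_4$, so it is positive. Hence
\[
S(n)>S(6)-\ell_4\ge\ell_2-\ell_4=b_2.\qedhere
\]
\end{proof}

\section{Real coincidences}\label{sec:real}

We treat in turn the interval $(0,\frac12]$, the interval $[2,\infty)$, and their negatives.

\begin{thm}\label{thm:small}
If $0<t\le\frac12$ and $m\ne n$, then $S(m)\ne S(n)$ and $|\Phi_m(t)|\ne|\Phi_n(t)|$.
\end{thm}

\begin{proof}
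If $q(m)\ne q(n)$, then Proposition~\ref{prop:intervals} puts $S(m)$ and $S(n)$ in disjoint intervals. If $q(m)=q(n)=q$, then $\rad(m)\ne\rad(n)$, and $S(m)-S(n)$ consists of one term $\pm\ell_{dq}$ for each $d$ dividing exactly one of the two radicals. It is therefore nonzero, by Lemma~\ref{lem:first}. The second assertion follows from the first, since $S(n)$ is positive and so equals $\bigl|\log|\Phi_n(t)|\bigr|$.
\end{proof}

The parity argument in the next proof is taken from \cite{Gla19} and \cite[Corollary~5.2]{PRS19}.

\begin{cor}\label{cor:large}
If $x\ge2$, $m\ne n$, and $|\Phi_m(x)|=|\Phi_n(x)|$, then $x=2$ and $\{m,n\}=\{2,6\}$.
\end{cor}

\begin{proof}
Say $\phi(m)\le\phi(n)$, and take $t=1/x$. The numbers $S(m)$ and $S(n)$ are positive, distinct, and at most $b_1\le\log2$. So Proposition~\ref{prop:symmetry} and \eqref{eq:S} give
\[
x^{\phi(n)-\phi(m)}=\frac{|\Phi_m(t)|}{|\Phi_n(t)|}\le e^{S(m)+S(n)}<4.
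\]
The quotient is not $1$, by Theorem~\ref{thm:small}, and hence $\phi(n)-\phi(m)=1$. Since $\phi(k)$ is even for $k\ge3$, this forces $m\in\{1,2\}$ and $n\in\{3,4,6\}$. Then
\[
0<\Phi_m(x)\le x+1\le x^2-x+1\le\Phi_n(x),
\]
and equality in the last three steps means that $m=2$, $x=2$, and $n=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:small} and Corollary~\ref{cor:large} cover $x>0$. If $x<0$, then Proposition~\ref{prop:symmetry} gives $|\Phi_{m^*}(-x)|=|\Phi_{n^*}(-x)|$, with $m^*\ne n^*$. By the same two results, either $\frac12<|x|<2$, or else $x=-2$ and $\{m,n\}=\{1,3\}$. The latter is impossible, as $\Phi_1(-2)=-3$ and $\Phi_3(-2)=3$.
\end{proof}

\section{Near misses at $1/2$}\label{sec:near}

Pomerance and Rubinstein-Salzedo \cite[Section~7]{PRS19} raise the question of whether $\frac12$ is optimal in Theorem~\ref{thm:main}. They note that $\Phi_{30}-\Phi_4$ vanishes at $0.5284\cdots$, and they find coincidences just below $0.52$ by taking $m$ to be a product of the first several primes. We show that such $m$, paired with $n=4$, lead to the optimal constant.

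The definitions of $\ell_j$, $b_j$, and $S(n)$ make sense, and \eqref{eq:S} holds, for all $t\in(0,1)$. Note that $b_2=\log\Phi_4(t)$. Define a continuous function $D$ and a number $\tau$ by
\[
D(t)=\sum_{d\ge1}\mu(d)\ell_d-b_2,\qquad\tau=\inf\{t\in(0,1):D(t)<0\}.
\]
A numerical calculation, which we do not use, indicates that $\tau\approx0.5195$.

\begin{prop}\label{prop:sharp}
We have $\frac12<\tau<0.53$. No difference $\Phi_m-\Phi_n$ with $m\ne n$ has a real root $x$ with $0<|x|\le\tau$, but for each $\eps>0$ one of them has a root in $(\tau,\tau+\eps)$.
\end{prop}

\begin{proof}
Let $0<t\le0.53$. Then $t+t^2+t^4+t^5+\cdots=t/(1-t)-t^3<1$. So the proof of Lemma~\ref{lem:first} still works, even for infinite sums, provided that one of $k+1,k+2,k+3$ is missing from the $j_i$. This condition holds for $\ell_2-\ell_3-\ell_4$, and for $S(n)-\ell_{q+1}$ when $q=q(n)\ge2$. It also holds whenever all of the subscripts have the form $dq$ with $q$ fixed and $d$ squarefree: if $q\ge2$ then $k+1$ is missing, and if $q=1$ then the next multiple of $4$ is missing. Thus every step leading to Theorem~\ref{thm:small} remains valid, except for the proof that $S(n)>b_2$ for squarefree $n$. For such $n$ we have instead
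\begin{equation}\label{eq:D}
S(n)-b_2=D(t)-\sum_{d\nmid n}\mu(d)\ell_d>D(t),
\end{equation}
because the least squarefree $d$ not dividing $n$ is prime.

Since $\Phi_{30}(0.53)<1.28<\Phi_4(0.53)$, taking $n=30$ in \eqref{eq:D} gives $D(0.53)<0$. For $t\le\frac12$, on the other hand, \eqref{eq:six} and the extended lemma give
\[
D(t)=\bigl(S(6)-\ell_2\bigr)+\Bigl(\ell_4-\ell_5+\sum_{d\ge7}\mu(d)\ell_d\Bigr)>0.
\]
By continuity, $\frac12<\tau<0.53$ and $D\ge0$ on $(0,\tau]$. On this interval \eqref{eq:D} supplies the missing bound $S(n)>b_2$, so Theorem~\ref{thm:small} holds there. Proposition~\ref{prop:symmetry} then rules out roots in $[-\tau,0)$ as well.

Finally, choose $u\in(\tau,\tau+\eps)$ with $u<1$ and $D(u)<0$. Let $m$ be the product of the first $k$ primes, where $k$ is odd. Then $\log(\Phi_m(t)/\Phi_4(t))=S(m)-b_2$. This is positive at $t=\tau$ by \eqref{eq:D}, while at $t=u$ it tends to $D(u)$ as $k\to\infty$. So for all large odd $k$, the polynomial $\Phi_m-\Phi_4$ has a root in $(\tau,u)$.
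\end{proof}

\end{document}
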